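\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{The Exact Very Strong Interference Threshold of Symmetric $K$-User Gaussian Channels above 2.1 dB}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks when all users of a symmetric $K$ user Gaussian interference channel, with power $P$ and cross gain $a\neq0$, can simultaneously achieve their interference-free capacity. For every $K$ and every $P\geq(1+\sqrt5)/2$, this is shown to happen if and only if
\[
a^2\geq\frac{(1+P)^2}{P}-\frac{1+P}{(K-1)P}.
\]
The new part is the converse. It applies to arbitrary codes and shows that lattice alignment attains the exact threshold. For $1<P<(1+\sqrt5)/2$ the same condition is necessary up to $O(K^{-2})$. For every $P>0$, Carleial's two user condition $a^2\geq1+P$ is shown to be insufficient for three or more users.
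\end{abstract}

\section{Introduction}
The capacity region of the Gaussian interference channel is known exactly in only a few regimes. The first was found by Carleial \cite{Carleial}, who showed that two users lose nothing when their interference is very strong. Sridharan, Jafarian, Vishwanath and Jafar \cite{SJVJ} extended this to the symmetric $K$ user channel. They used lattice alignment, which had appeared for many-to-one channels in \cite{BPT}, to prove that $a^2\geq(1+P)^2/P$ is sufficient for every $K$. Compute-and-forward \cite{NG} and its successive form \cite{Nazer,NCNC} yield a weaker sufficient condition, recalled in Section III. These techniques have also given the sum capacity within a constant gap outside an outage set \cite{OEN}, as well as capacity results for many-to-one channels \cite{ZG}. To our knowledge, the best \emph{necessary} condition has remained the two user condition $a^2\geq1+P$.

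In this paper, we close the gap between the necessary and sufficient conditions for every $K$ and every $P\geq(1+\sqrt5)/2$, which is about 2.09 dB. At lower powers we narrow the gap but do not close it. Our main tool is the Wasserstein continuity of entropy, which Polyanskiy and Wu \cite{PW} combined with Talagrand's inequality to settle Costa's corner point problem. We also use the observation of Bustin, Poor and Shamai \cite{BPS} that a receiver operating at capacity must be able to estimate its interference with vanishing error. The new step is a sharp lower bound on the information carried by a \emph{sum} of independent capacity-achieving codewords. It limits how well any codes can align.

Section II fixes the channel model. Section III reviews the known conditions and states our results. Section IV collects the results that we quote. The converse is proved in Section V, achievability in Section VI, and the bounds for many users in Section VII. Section VIII concludes and states what remains open.

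\section{Channel Model}
There are $K\geq2$ transmitter-receiver pairs with independent, uniformly distributed messages. Over a block of length $n$, transmitter $k$ sends $X_k\in\mathbb{R}^n$ and receiver $k$ observes
\[
Y_k=X_k+a\sum_{i\neq k}X_i+Z_k,\qquad k=1,\ldots,K.
\]
Here $a\neq0$ is a real constant, and $Z_k\sim\mathcal{N}(0,I_n)$ is independent of the inputs. The inputs satisfy $\E\|X_k\|^2\leq nP$, where $P>0$. The capacity region is the closure of the set of rate tuples achievable with vanishing average error probability. Logarithms are natural, and we write
\[
C=\frac12\log(1+P),\qquad m=K-1,\qquad \alpha=\frac{P}{1+P},\qquad \varphi=\frac{1+\sqrt5}{2}.
\]
No user can exceed the rate $C$. As in \cite{SJVJ}, the interference is called \emph{very strong} if the capacity region is the whole cube $[0,C]^K$.

\section{Very Strong Interference Condition}
\subsection{2 User IC}
For $K=2$, the interference is very strong exactly when $a^2\geq1+P$. Sufficiency is Carleial's theorem \cite{Carleial}. Since removing users cannot hurt the remaining ones, this condition is necessary for every $K$.

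\subsection{$K$ User IC - Decoding Interference}
A receiver may decode all $m$ interfering messages before its own. As noted in \cite{SJVJ}, this achieves the cube when
\begin{equation}\label{eq:J}
a^2\geq J_K(P):=(1+P)\,\frac{(1+P)^m-1}{mP}.
\end{equation}

\subsection{$K$ User IC - Aligning Interference}
If all transmitters use one lattice, a receiver needs to decode only the sum of the interfering codewords. The computation rate of \cite{NG} for this sum is $\frac12\log^+\!\big(\frac1m+\frac{a^2P}{1+P}\big)$, and the sum can then be canceled over the reals \cite{Nazer,NCNC}. This achieves the cube when
\begin{equation}\label{eq:A}
a^2\geq A_K(P):=\frac{(1+P)^2}{P}-\frac{1+P}{mP}=(1+P)\Big(1+\frac{m-1}{mP}\Big).
\end{equation}
As $K$ grows, $A_K(P)$ increases from Carleial's value $1+P$ to the value $(1+P)^2/P$ of \cite{SJVJ}.

\subsection{$K$ User IC - Optimality of Alignment}
Our main result is that no coding scheme improves on (\ref{eq:A}) when $P\geq\varphi$.

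\begin{thm}\label{thm:main}
Let $K\geq2$ and $P\geq\varphi$. The capacity region of the symmetric $K$ user Gaussian interference channel is $[0,C]^K$ if and only if $a^2\geq A_K(P)$.
\end{thm}

For example, with $K=3$ and $P=2$ the threshold is $a^2=3.75$. The two user bound is $3$, and the condition of \cite{SJVJ} requires $4.5$.

The converse is a special case of a bound that holds at every power. Call positive numbers $c_1,\ldots,c_m$ \emph{admissible} if
\begin{equation}\label{eq:adm}
c_j^2\leq1+P\sum_{i<j}c_i^2,\qquad j=1,\ldots,m.
\end{equation}

\begin{thm}\label{thm:general}
Let $K\geq2$ and $P>0$, and suppose that the interference is very strong. Then for all admissible $c_1,\ldots,c_m$, with mean $\bar c=\frac1m\sum_jc_j$,
\begin{equation}\label{eq:general}
a^2\geq(1+P)\,\frac{\bar c^{\,2}}{1+P\sum_{j}(c_j-\bar c)^2}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:low}
Let $K\geq3$, and suppose that the interference is very strong.
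\begin{itemize}
\item[(a)] For every $P>0$, we have $a^2>1+P$.
\item[(b)] For $1\leq P<\varphi$, we have $a^2\geq A_K(P)/(4-2\sqrt2)$. Thus (\ref{eq:A}) is within $0.69$ dB of necessary.
\item[(c)] For fixed $K$ and $P\to0$, we have $a^2\geq1+KP/2-O(P^2)$. This matches $J_K(P)=1+KP/2+O(P^2)$.
\end{itemize}
\end{cor}

With many users, the argument can be iterated to give more.

\begin{thm}\label{thm:many}
The following statements hold.
\begin{itemize}
\item[(a)] Let $P>0$. If a gain $a$ is very strong for every $K$, then $a^2\geq4$.
\item[(b)] Let $1<P<\varphi$. There is a finite constant $\gamma(P)$ such that, for every $K$, very strong interference implies $a^2\geq A_K(P)-\gamma(P)/K^2$.
\item[(c)] Let $P\geq1$. A gain $a$ is very strong for every $K$ if and only if $a^2\geq(1+P)^2/P$.
\end{itemize}
\end{thm}

The idea of the converse is as follows. A receiver at capacity must learn the sum $S$ of its interferers through an effectively Gaussian noise of variance $1+P$. This bounds the information in $S$ from above. For a bound from below, we form a noisy combination of the same codewords with admissible coefficients. This combination is asymptotically Gaussian, and $S$ approximates it well. Hence $S$ must carry at least the rate needed to describe a Gaussian source with that accuracy.

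\section{Preliminaries and Notations}
The symbols $Z,Z',Z''$ denote standard Gaussian vectors in $\mathbb{R}^n$, independent of each other and of the codewords. All $o(\cdot)$ terms refer to $n\to\infty$ with the other parameters fixed. We often use the maximum entropy bound: $\E\|U\|^2\leq nv$ implies $h(U)\leq\frac n2\log(2\pi ev)$.

The Wasserstein distance $W_2(U,V)$ is the infimum of $(\E\|U-V\|^2)^{1/2}$ over all couplings of the laws of $U$ and $V$. For sequences of random vectors indexed by $n$, we write $U\approx V$ if $W_2(U,V)=o(\sqrt n)$. This is an equivalence relation, and it depends only on the two laws. It is preserved when both sides are multiplied by a constant, or when the same independent vector is added to both sides.

\begin{lem}[Talagrand \cite{Talagrand}]\label{lem:T}
Let $v>0$. If $\E\|U\|^2\leq nv$ and $h(U)\geq\frac n2\log(2\pi ev)-o(n)$, then $U\approx\sqrt v\,Z$.
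\end{lem}

Indeed, the relative entropy of $U$ with respect to $\sqrt v\,Z$ is $D=\frac n2\log(2\pi v)+\frac{\E\|U\|^2}{2v}-h(U)=o(n)$. Talagrand's inequality states that $W_2(U,\sqrt v\,Z)^2\leq2vD$.

\begin{lem}[Polyanskiy and Wu {\cite[Corollary 4]{PW}}]\label{lem:PW}
Let $U=B+\sigma Z$ and $V=B'+\sigma Z$, where $\sigma>0$, the vectors $B,B'$ are independent of $Z$, and $\E\|B\|^2,\E\|B'\|^2\leq nQ$. Then
\[
|h(U)-h(V)|\leq\frac{3\sqrt{\sigma^2+Q}+4\sqrt Q}{\sigma^2}\,\sqrt n\;W_2(U,V).
\]
In particular, for fixed $\sigma$ and $Q$, $U\approx V$ implies $h(U)=h(V)+o(n)$.
\end{lem}

\begin{lem}[Guo, Shamai and Verd\'u \cite{GSV}]\label{lem:GSV}
Let $B$ be independent of $Z$, with $\E\|B\|^2<\infty$. The function $M(t)=\E\|B-\E[B\mid\sqrt tB+Z]\|^2$ is nonincreasing, and $\frac{d}{dt}I(B;\sqrt tB+Z)=\frac12M(t)$ for $t>0$.
\end{lem}

\begin{lem}[Costa \cite{Costa}]\label{lem:Costa}
For $B$ as in Lemma \ref{lem:GSV}, the function $v\mapsto\exp\big(\frac2nh(B+\sqrt v\,Z)\big)$ is concave on $(0,\infty)$.
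\end{lem}

\begin{lem}[Minkowski-Hlawka, see {\cite[Theorem 1]{Loeliger}}]\label{lem:MH}
Let $n\geq2$, $V>0$ and $\epsilon>0$. Let $f\geq0$ be a continuous function on $\mathbb{R}^n$ with bounded support. Then some lattice $\Lambda$ of fundamental volume $V$ satisfies
\[
\sum_{\ell\in\Lambda\setminus\{0\}}f(\ell)\leq\frac1V\int_{\mathbb{R}^n}f(x)\,dx+\epsilon.
\]
\end{lem}

\section{Converse Proof for the $K$ User Symmetric Gaussian Interference Channel}\label{sec:conv}
Assume that the interference is very strong. Then there is a sequence of codes, with block lengths tending to infinity, whose rates all tend to $C$ and whose error probabilities tend to zero. By Fano's inequality,
\begin{equation}\label{eq:fano}
I(X_k;Y_k)\geq nC-o(n),\qquad k=1,\ldots,K.
\end{equation}
Subtracting its mean from each input preserves (\ref{eq:fano}) and the power constraint, so we assume $\E X_k=0$.

Since the inputs are independent, revealing the interferers gives $I(X_k;Y_k)\leq I(X_k;X_k+Z_k)$. Hence $h(X_k+Z)\geq\frac n2\log(2\pi e(1+P))-o(n)$, and Lemma \ref{lem:T} gives
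\begin{equation}\label{eq:gauss}
X_k+Z\approx\sqrt{1+P}\,Z,\qquad k=1,\ldots,K.
\end{equation}

We work at receiver $K$. For $1\leq j\leq m$, define
\[
S_j=X_1+\cdots+X_j,\qquad I_j(t)=I(S_j;\sqrt t\,S_j+Z),\qquad N=\frac{1+P}{a^2},
\]
and let $M_j(t)$ be the mean square error of Lemma \ref{lem:GSV} for $B=S_j$. Since $\E\|S_m\|^2\leq nmP$,
\begin{equation}\label{eq:upper}
I_m(1/N)\leq\frac n2\log\Big(1+\frac{mP}{N}\Big).
\end{equation}

The first step is the estimation property observed in \cite{BPS}. We prove it by the method of \cite{PW}.

\begin{lem}\label{lem:est}
For $1\leq j\leq m$, we have $I_j(a^2)=I_j(1/N)+o(n)$ and $M_j(a^2)=o(n)$.
\end{lem}
\begin{IEEEproof}
By (\ref{eq:gauss}), $aS_m+X_K+Z\approx aS_m+\sqrt{1+P}\,Z$. Lemma \ref{lem:PW} with $\sigma=1$ therefore gives
\begin{align*}
I(X_K;Y_K)&=h(aS_m+\sqrt{1+P}\,Z)-h(aS_m+Z)+o(n)\\
&=nC+I_m(1/N)-I_m(a^2)+o(n).
\end{align*}
By (\ref{eq:fano}) and Lemma \ref{lem:GSV}, it follows that $\int_{1/N}^{a^2}M_m(t)\,dt=o(n)$.

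Revealing $X_{j+1},\ldots,X_m$ turns the estimation of $S_m$ into the estimation of $S_j$, so $M_j\leq M_m$. Thus $\int_{1/N}^{a^2}M_j(t)\,dt=o(n)$, which is the first claim. The second follows because $M_j$ is nonincreasing and the interval has fixed length $a^2-1/N=\alpha a^2>0$.
\end{IEEEproof}

The second step bounds the entropy of any vector that is close to a multiple of $S_j$.

\begin{lem}\label{lem:rd}
Fix $\lambda\in\mathbb{R}$, $d>0$ and $1\leq j\leq m$. Let $G$ be jointly distributed with $S_j$, with $h(G)$ finite and $\E\|G-\lambda S_j\|^2\leq nd$. Then
\[
I_j(1/N)\geq h(G)-\frac n2\log(2\pi ed)-o(n).
\]
\end{lem}
\begin{IEEEproof}
Let $V=|a|S_j+Z'$, with $Z'$ independent of $(G,S_j)$, and let $\hat S=\E[S_j\mid V]$. By the triangle inequality and Lemma \ref{lem:est},
\[
\big(\E\|G-\lambda\hat S\|^2\big)^{1/2}\leq\sqrt{nd}+|\lambda|\sqrt{M_j(a^2)}=\sqrt{nd}+o(\sqrt n).
\]
Hence $h(G\mid V)\leq h(G-\lambda\hat S)\leq\frac n2\log(2\pi ed)+o(n)$. Since $G\to S_j\to V$ is a Markov chain,
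\[
h(G)-h(G\mid V)=I(G;V)\leq I_j(a^2)=I_j(1/N)+o(n).
\]
Combining the two bounds proves the lemma.
\end{IEEEproof}

The third step produces such a vector with asymptotically maximal entropy. It is built from the codewords for the analysis only, and no receiver observes it.

\begin{lem}\label{lem:G}
Let $c_1,\ldots,c_m$ be admissible. For $0\leq j\leq m$, put $G_j=Z+\sum_{i\leq j}c_iX_i$ and $v_j=1+P\sum_{i\leq j}c_i^2$. Then
\[
h(G_j)=\frac n2\log(2\pi ev_j)+o(n).
\]
\end{lem}
\begin{IEEEproof}
We show by induction that $G_j\approx\sqrt{v_j}\,Z$. This is clear for $j=0$. For $j\geq1$, the vector $X_j$ is independent of $G_{j-1}$, and (\ref{eq:adm}) says that $v_{j-1}\geq c_j^2$. Writing $\stackrel{d}{=}$ for equality in law, we get
\begin{align*}
G_j=c_jX_j+G_{j-1}&\approx c_jX_j+\sqrt{v_{j-1}}\,Z\\
&\stackrel{d}{=}c_j(X_j+Z')+\sqrt{v_{j-1}-c_j^2}\,Z''\\
&\approx c_j\sqrt{1+P}\,Z'+\sqrt{v_{j-1}-c_j^2}\,Z''\;\stackrel{d}{=}\;\sqrt{v_j}\,Z,
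\end{align*}
where the last line uses (\ref{eq:gauss}). Lemma \ref{lem:PW} with $\sigma=1$ now gives the entropy.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:general}]
Put $d=1+P\sum_j(c_j-\bar c)^2$, so that $v_m=d+mP\bar c^{\,2}$. The inputs are independent and centered, so
\[
\E\|G_m-\bar cS_m\|^2=n+\sum_j(c_j-\bar c)^2\,\E\|X_j\|^2\leq nd.
\]
Lemmas \ref{lem:rd} and \ref{lem:G} give
\[
I_m(1/N)\geq\frac n2\log\frac{v_m}{d}-o(n)=\frac n2\log\Big(1+\frac{mP\bar c^{\,2}}{d}\Big)-o(n).
\]
Comparing with (\ref{eq:upper}) and letting $n\to\infty$, we obtain $1/N\geq\bar c^{\,2}/d$. This is (\ref{eq:general}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse in Theorem \ref{thm:main}]
Let
\[
\theta=\frac{m-1}{m},\qquad u=\min\Big\{\frac1P,\ \sqrt{1+P}-1\Big\}.
\]
Take $c_1=1$ and $c_2=\cdots=c_m=1+u$. These coefficients are admissible because $(1+u)^2\leq1+P$. They satisfy $\bar c=1+\theta u$ and $\sum_j(c_j-\bar c)^2=\theta u^2$. Hence, for every $P>0$,
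\begin{equation}\label{eq:L}
a^2\geq L:=(1+P)\,\frac{(1+\theta u)^2}{1+P\theta u^2}.
\end{equation}
The inequality $1+1/P\leq\sqrt{1+P}$ is equivalent to $P^2\geq1+P$, that is, to $P\geq\varphi$. In that case $u=1/P$, and $L=(1+P)(1+\theta/P)=A_K(P)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:low}]
(a) Since $Pu\leq1$, we have $L\geq(1+P)(1+\theta u)$. For $K\geq3$, $\theta u>0$.

(b) Expanding (\ref{eq:L}) gives
\[
\frac{A_K(P)}{L}=1+\frac{\theta\,(1-Pu)^2}{P\,(1+\theta u)^2}.
\]
For $1\leq P<\varphi$ we have $u=\sqrt{1+P}-1<1$ and $\sqrt2-1\leq Pu\leq1$. The function $\theta/(1+\theta u)^2$ increases on $[0,1]$, so it is at most $1/(1+P)\leq1/2$. The ratio is therefore at most $1+(2-\sqrt2)^2/2=4-2\sqrt2$.

(c) The coefficients $c_j=(1+P)^{(j-1)/2}$ satisfy (\ref{eq:adm}) with equality. They give $\bar c^{\,2}=1+(m-1)P/2+O(P^2)$, and the denominator of (\ref{eq:general}) is $1+O(P^3)$.
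\end{IEEEproof}

We record two consequences of the proof.

Remark 1: Let $P\geq\varphi$, and let $X_1,\ldots,X_m$ be independent codewords from any capacity-achieving code sequences for the point-to-point channel. Lemma \ref{lem:G} uses only (\ref{eq:gauss}), so the coefficients chosen for Theorem \ref{thm:main} give
\[
H(S_m)\geq I(S_m;G_m)\geq h(G_m)-h(G_m-\bar cS_m)\geq nC+\frac n2\log m-o(n).
\]
Thus adding $m$ such codewords raises the entropy by at least $\frac12\log m$ per dimension, whatever the structure of the codes.

Remark 2: Only the interference at receiver $K$ was used. The converse therefore holds also for the symmetric many-to-one channel, in which the other receivers see no interference.

\section{Achievability Proof}
We show that (\ref{eq:A}) is sufficient for every $P>0$. As explained in Section III, this follows from \cite{NG,Nazer}. For completeness we give a direct proof, which combines the scheme of \cite{SJVJ} with the receiver scaling of \cite{EZ,NG}.

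Let $\mathcal{B}(v)$ be the ball of radius $\sqrt{nv}$ about the origin. Fix $0<R<C$, choose $\delta>0$ with $R<\frac12\log\frac{P}{\alpha+2\delta}$, and put $r=\sqrt{n(\alpha+\delta)}$. Let $X_1,\ldots,X_K$ be independent and uniform on $\mathcal{B}(P)$. Define
\[
\beta=\frac{amP}{1+P+a^2mP},\qquad U_1=\beta Y_K-S_m,\qquad U_2=\alpha(X_K+Z_K)-X_K.
\]
In probability, $\|X_k\|^2/n\to P$ and $\|Z_K\|^2/n\to1$, and the normalized inner products of distinct vectors among these tend to zero. Therefore
\[
\frac{\|U_1\|^2}{n}\to\frac{mP(1+P)}{1+P+a^2mP},\qquad\frac{\|U_2\|^2}{n}\to\alpha
\]
in probability. The first limit is at most $\alpha$ exactly when (\ref{eq:A}) holds. So $\Pr(\|U_i\|>r)\to0$ for $i=1,2$.

\emph{Choice of lattice.} Let
\[
f(x)=\sum_{i=1}^2\Pr\big(\|U_i\|\leq r,\ \|U_i-x\|\leq r\big).
\]
This function has bounded support, and it is continuous because each $U_i$ has a density. Also $\int f\leq2\vol\mathcal{B}(\alpha+\delta)$. Lemma \ref{lem:MH}, with $V=\vol\mathcal{B}(\alpha+2\delta)$ and $\epsilon=1/n$, gives lattices $\Lambda$ with $\sum_{\ell\in\Lambda\setminus\{0\}}f(\ell)\to0$.

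\emph{Codebooks.} Let $s_k=X_k\bmod\Lambda$ and $\mathcal{C}_k=(\Lambda+s_k)\cap\mathcal{B}(P)$. Given the shifts $s_1,\ldots,s_K$, the inputs are independent and uniform on their codebooks. On the Voronoi region of $\Lambda$, the shift $s_k$ has density $|(\Lambda+s)\cap\mathcal{B}(P)|/\vol\mathcal{B}(P)$. Hence
\[
\Pr\big(|\mathcal{C}_k|<e^{nR}\big)\leq\frac{e^{nR}\,V}{\vol\mathcal{B}(P)}\to0.
\]

\emph{Decoding strategy.} Receiver $k$ knows the shifts. It looks for a unique point of $\Lambda+\sum_{i\neq k}s_i$ within distance $r$ of $\beta Y_k$, and subtracts $a$ times this point from $Y_k$. It multiplies the remainder by $\alpha$ and looks for a unique point of $\Lambda+s_k$ within distance $r$ of the result. By symmetry among the receivers, its error probability averaged over the shifts is at most
\[
\Pr(\|U_1\|>r)+\Pr(\|U_2\|>r)+\sum_{\ell\in\Lambda\setminus\{0\}}f(\ell)\to0.
\]

By Markov's inequality, there are fixed shifts for which every codebook has at least $e^{nR}$ words and every error probability tends to zero. Passing to random subcodes of any prescribed smaller sizes preserves the expected error probabilities. Since $R<C$ was arbitrary, the cube is achievable. This completes the proof of Theorem \ref{thm:main}.

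\section{Converse Proof for Many Users}
We now prove Theorem \ref{thm:many}. Fix $K$, assume that the interference is very strong, and keep the notation of Section \ref{sec:conv}. Theorem \ref{thm:general} with all $c_j=1$ gives $N\leq1$.

For $1\leq j\leq m$ and $v>0$, define
\[
F_j=\lim_ne^{2I_j(1/N)/n},\qquad
\Psi_j(v)=\lim_n\frac{e^{2h(S_j+\sqrt v Z)/n}}{2\pi e}=v\lim_ne^{2I_j(1/v)/n}.
\]
These sequences are bounded, and only finitely many values of $v$ are used below. We pass to a subsequence along which all the required limits exist. Then
\begin{equation}\label{eq:facts}
\Psi_j(1)=jP+1,\qquad\Psi_j(w)\geq wF_j\ \ (0<w\leq N),\qquad F_1\geq1+P,\qquad F_m\leq1+\frac{mPa^2}{1+P}.
\end{equation}
The first statement is Lemma \ref{lem:G} with all $c_i=1$. The second holds because $I_j$ is nondecreasing. The third follows from $I_1(1/N)\geq I_1(1)$, and the fourth is (\ref{eq:upper}).

\begin{lem}\label{lem:step}
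For $c>0$ and $1\leq j<m$,
\[
F_{j+1}\geq\frac{\Psi_j\big(c^2(1+P)\big)}{c^2+(1-c)^2P\,\frac{j}{j+1}}.
\]
\end{lem}
\begin{IEEEproof}
Let $G=S_j+c(X_{j+1}+Z)$. By (\ref{eq:gauss}) and Lemma \ref{lem:PW} with $\sigma=c$,
\[
h(G)=h\big(S_j+c\sqrt{1+P}\,Z\big)+o(n).
\]
With $\lambda=(j+c)/(j+1)$,
\[
\frac1n\E\|G-\lambda S_{j+1}\|^2\leq c^2+jP(1-\lambda)^2+P(c-\lambda)^2=c^2+(1-c)^2P\,\frac{j}{j+1}.
\]
The claim now follows from Lemma \ref{lem:rd}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:many}]
(a) Take $c=1/|a|$, so that $c^2(1+P)=N$. Lemma \ref{lem:step} and (\ref{eq:facts}) give $F_{j+1}\geq\rho F_j$, where
\[
\rho=\frac{1+P}{1+(|a|-1)^2P}.
\]
Hence $(1+P)\rho^{m-1}\leq1+mPa^2/(1+P)$. If $0<|a|<2$, then $\rho>1$, and this inequality fails for large $m$.

(b) Put $v=\alpha P$ and $w=(1+P)/A_K(P)$. Since $1<P<\varphi$, we have $\alpha<v<1$. By (\ref{eq:A}),
\begin{equation}\label{eq:w}
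w(1+P)=P+\frac wm,
\end{equation}
and $w$ decreases to $\alpha$ as $m\to\infty$. Hence there are $m_0$ and $\kappa_0<1$, depending only on $P$, such that for all $m\geq m_0$,
\[
w<v\qquad\text{and}\qquad\kappa:=\frac{1-v}{1-w}\leq\kappa_0.
\]
The finitely many cases $m<m_0$ are covered by enlarging $\gamma(P)$, so let $m\geq m_0$. We may also assume that $a^2\leq A_K(P)$, which means $w\leq N$.

Define
\[
\epsilon_j=\max\Big\{0,\ 1-\frac{F_j}{j(1+P)}\Big\}.
\]
Then $\epsilon_1=0$. By (\ref{eq:facts}), (\ref{eq:w}) and $w<v$,
\[
\Psi_j(w)\geq\Big(jP+\frac{wj}{m}\Big)(1-\epsilon_j)\geq jP+w-w\,\frac{m-j}{m}-(jP+v)\epsilon_j.
\]
Since $v=\kappa w+(1-\kappa)$, Lemma \ref{lem:Costa} gives
\begin{equation}\label{eq:concave}
\Psi_j(v)\geq\kappa\Psi_j(w)+(1-\kappa)\Psi_j(1)\geq jP+v-\kappa\Big(w\,\frac{m-j}{m}+(jP+v)\epsilon_j\Big).
\end{equation}

Now apply Lemma \ref{lem:step} with $c=\alpha$. Here $c^2(1+P)=v$, and the denominator equals $\frac{jP+v}{(j+1)(1+P)}$. Thus
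\[
\frac{F_{j+1}}{(j+1)(1+P)}\geq\frac{\Psi_j(v)}{jP+v}.
\]
Together with (\ref{eq:concave}) and $w/(jP+v)\leq1/j$, this yields
\[
\epsilon_{j+1}\leq\kappa_0\Big(\epsilon_j+\frac{m-j}{jm}\Big),\qquad1\leq j<m.
\]
We iterate, substitute $i=m-j$, and use $m\leq(i+1)(m-i)$ for $1\leq i<m$:
\[
\epsilon_m\leq\sum_{i=1}^{m-1}\frac{i\,\kappa_0^i}{m(m-i)}\leq\frac1{m^2}\sum_{i\geq1}i(i+1)\kappa_0^i=\frac{2\kappa_0}{(1-\kappa_0)^3m^2}.
\]
Finally, $m(1+P)(1-\epsilon_m)\leq F_m\leq1+mPa^2/(1+P)$. This rearranges to
\[
a^2\geq A_K(P)-\frac{(1+P)^2}{P}\,\epsilon_m,
\]
which proves (b).

(c) Sufficiency is the theorem of \cite{SJVJ}, and it also follows from Section VI. For necessity, let $K\to\infty$ in Theorem \ref{thm:main} if $P\geq\varphi$, and in (b) if $1<P<\varphi$. If $P=1$, then $(1+P)^2/P=4$ and (a) applies.
\end{IEEEproof}

\section{Conclusions}
For every $K$ and every $P\geq(1+\sqrt5)/2$, we have shown that the symmetric $K$ user Gaussian interference channel has very strong interference exactly when
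\[
a^2\geq\frac{(1+P)^2}{P}-\frac{1+P}{(K-1)P}.
\]
In this range, every coding scheme needs the extra gain that lattice alignment requires beyond Carleial's condition. For all $P\geq1$, the condition of \cite{SJVJ} is the best possible one that does not depend on $K$.

For $K\geq3$ and $P<(1+\sqrt5)/2$, we have not determined the exact condition. The natural conjecture is that it is $a^2\geq\min\{A_K(P),J_K(P)\}$, so that one of the two known schemes is always optimal. Corollary \ref{cor:low}(c) confirms this to first order as $P\to0$ with $K$ fixed. Theorem \ref{thm:many}(b) confirms it up to $O(K^{-2})$ for $P>1$. The gap is widest at low power with many users: for $P<1$, if the gain is to be very strong for every $K$, we know only that $a^2\geq4$ is necessary and that $a^2\geq(1+P)^2/P$ is sufficient.

\end{document}
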